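\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H_d(S)}
\newcommand{\bG}{\partial_\infty\Gamma}
\newcommand{\GS}{\mathcal G(S)}
\newcommand{\UU}{\mathsf U}
\newcommand{\TT}{\mathsf T}
\newcommand{\II}{\mathbf I_{\alpha_1}}
\newcommand{\PP}{\mathbf P_{\alpha_1}}
\newcommand{\Pre}{\mathcal P}
\newcommand{\LL}{L_{\alpha_1}}
\newcommand{\p}{\mathbf p}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}

\title[The Liouville pressure metric]{A short proof that the Liouville pressure form is a metric}
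\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The thermodynamic formalism turns a length function for Hitchin representations into a positive semi-definite quadratic form on the Hitchin component. The difficulty is to decide whether this form is definite. Bridgeman, Canary, Labourie and Sambarino \cite{roots} proved that it is when the length function is the first simple root. In this paper we give a shorter proof of their theorem. Its main step is the observation that a function of two variables vanishes if it vanishes on both axes and its mixed derivative is zero.

We first fix notation. Let $S$ be a closed oriented hyperbolic surface and let $\Gamma=\pi_1(S)$. A representation $\Gamma\to\mathsf{PSL}(d,\R)$ is \emph{$d$-Fuchsian} if it is a Fuchsian representation followed by the irreducible representation of $\mathsf{PSL}(2,\R)$, and it is \emph{Hitchin} if it is a deformation of a $d$-Fuchsian one. The $\mathsf{PGL}(d,\R)$-conjugacy classes of Hitchin representations form an analytic manifold $\Hd$, see \cite{hitchin}. By work of Labourie \cite{labourie}, if $\rho$ is Hitchin and $\gamma\ne1$, then the eigenvalues of $\rho(\gamma)$ are real, with distinct moduli $\lambda_1>\dots>\lambda_d$. We set
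\[
\LL^\gamma(\rho)=\log\frac{\lambda_1(\rho(\gamma))}{\lambda_2(\rho(\gamma))}.
\]
Labourie also constructed equivariant limit curves $\xi:\bG\to\mathbb P(\R^d)$ and $\xi^*:\bG\to\mathbb P((\R^d)^*)$.

Let $\GS$ be the set of pairs $(x,y)$ of distinct points of $\bG$. We regard $(x,y)$ as the geodesic running from $y$ to $x$. The \emph{Liouville current} of $\rho$ is the $\Gamma$-invariant measure on $\GS$ given on products of disjoint arcs by
\begin{equation}\label{current}
\omega_\rho\big([x_0,x_1]\times[y_0,y_1]\big)=\frac12\left|\log\frac{\varphi_0(u_0)\,\varphi_1(u_1)}{\varphi_0(u_1)\,\varphi_1(u_0)}\right|,
\end{equation}
where $u_i$ spans $\xi(x_i)$ and $\varphi_i$ spans $\xi^*(y_i)$. Its product $\omega_\rho\otimes\dd t$ with arc length descends to a finite measure on the unit tangent bundle $\UU$ of $S$, invariant under the geodesic flow.

For each $\eta\in\Hd$ there is a positive H\"older function $f_\eta$ on $\UU$ whose integral over the closed orbit of $\gamma$ is $\LL^\gamma(\eta)$. Reparametrizing the geodesic flow by $f_\eta$ gives the first simple root flow $\mathsf L^{\alpha_1}_\eta$ of \cite{roots}. The \emph{Liouville pressure intersection} is
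\[
\II(\rho,\eta)=\frac{\langle\omega_\rho\mid\mathsf L^{\alpha_1}_\eta\rangle}{\langle\omega_\rho\mid\mathsf L^{\alpha_1}_\rho\rangle},
\qquad\text{where}\qquad
\langle\omega_\rho\mid\mathsf L^{\alpha_1}_\eta\rangle=\int_\UU f_\eta\ \omega_\rho\otimes\dd t .
\]
We will see that $\rho$ is a critical point of $\II(\rho,\cdot)$. The Hessian at this point is the \emph{Liouville pressure quadratic form} $\PP$.

\begin{theorem}[{\cite[Thm.~1.6]{roots}}]\label{main}
For every $d\ge2$, the form $\PP$ is positive definite and varies analytically over $\Hd$. The resulting Riemannian metric is preserved by the mapping class group, and on the Fuchsian locus it is a constant multiple of the Weil--Petersson metric.
\end{theorem}

As in \cite{roots}, definiteness is deduced from an infinitesimal rigidity statement.

\begin{theorem}[{\cite[Thm.~1.7]{roots}}]\label{cotangent}
At every $\rho\in\Hd$, the differentials $\DD_\rho\LL^\gamma$, for $\gamma\in\Gamma\setminus\{1\}$, span $\TT^*_\rho\Hd$.
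\end{theorem}

Our proof of Theorem \ref{cotangent} rests on two appearances of the rational function
\[
R(g)=\frac{g_{11}g_{22}-g_{12}g_{21}}{g_{11}^2}.
\]
First, in an eigenbasis of $\rho(\alpha)$, the difference $\LL^{\alpha^n\gamma}-\LL^{\alpha^n}$ tends to $-\log|R(\rho(\gamma))|$. Suppose that all the functions $\LL^\gamma$ are stationary along a deformation, and let $X$ be the matrix which records the logarithmic derivatives of the eigenvalues of some $\rho(\beta)$. Taking $\gamma=\beta^k$, we find that $\DD_{\Id}R(X)=0$ in the eigenbasis of every $\rho(\alpha)$. Second, $R(g)$ is the factor by which the density of the Liouville current changes when $\xi$ is moved by $g$ and $\xi^*$ is kept fixed. This turns the condition $\DD_{\Id}R(X)=0$ into the equation $\partial_s\partial_rh=0$, where $h$ is a normalized matrix coefficient of $X$. Solving it gives $X=0$.

The proof in \cite{roots} treats the eigenvalues one at a time, by an induction on the terms of a fourfold sum of exponentials. To know that the relevant coefficients are non-zero, it calls on the transversality theorem of Bridgeman, Canary and Labourie \cite[Cor.~4.1]{BCL}, which comes from total positivity. It ends by applying the analogue of Theorem \ref{cotangent} for the spectral radius \cite{BCLS}. Bray, Canary, Kao and Martone \cite{BCKM} follow the same outline for cusped surfaces. Sambarino \cite{infinitesimal} obtains much more, a description of the degenerate directions of all pressure forms on $\Hd$, by studying affine actions and the possible Zariski closures of Hitchin representations. The argument below needs no induction, no total positivity, no Zariski closures and no earlier rigidity theorem. Its only input on Hitchin representations is Labourie's theorem on the limit curves.

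Several ingredients are borrowed. The limit along $\alpha^n\gamma$ appears in \cite[Lemma~7.3]{roots}, and limits of this kind go back to Benoist \cite{benoist}. Separating the terms $w^k$ from the terms $kw^k$ is also a step in \cite{roots}. The matrix $X$ is the Margulis invariant of the deformation, see \cite{GM,infinitesimal}. Our formula for the density is the classical Pl\"ucker, or Toda, identity for projective curves, and the density itself is that of Labourie's symplectic form \cite{labourie-cross}. What appears to be new is to evaluate the coefficient of $k$ at $k=0$, and then to use this identity to recover all the eigenvalues at once.

The other assertions of Theorem \ref{main} follow the scheme of McMullen \cite{mcmullen} and of \cite{BCLS,roots}. We prove them from the results stated in Section \ref{background} and from Wolpert's theorem \cite{wolpert}. No result proved in \cite{roots} is used. A reader interested only in Theorem \ref{cotangent} needs just Theorem \ref{frenet}, Lemma \ref{density} and Section \ref{definite}.

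\section{Dynamical and geometric background}\label{background}

Section \ref{thermo} lists the facts we need about pressure, and Section \ref{hitchinreps} those about Hitchin representations.

\subsection{Pressure and equilibrium states}\label{thermo}

Let $\{\phi_t\}$ be the geodesic flow on $\UU$, and let $\Hol^\theta(\UU)$ be the Banach space of $\theta$-H\"older functions. The \emph{period} $\ell_f(\gamma)$ of a function $f$ is its integral over the closed orbit of $\gamma\in\Gamma\setminus\{1\}$. The \emph{pressure} of $f$ is
\[
\Pre(f)=\sup_m\Big(h(m)+\int f\,\dd m\Big),
\]
where $m$ runs over the invariant probability measures and $h(m)$ is the entropy of $m$. A maximizing measure is an \emph{equilibrium state}. We write $\mathcal R(f,T)$ for the set of non-trivial conjugacy classes $[\gamma]$ with $\ell_f(\gamma)\le T$.

The following facts are due to Liv\v sic \cite{livsic}, Bowen and Ruelle \cite{bowen,BR,ruelle}, and Parry and Pollicott \cite{PP}. See \cite[Sec.~3]{BCLS} and \cite[Sec.~2]{PS} for this formulation.

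\begin{theorem}\label{formalism}
Let $f,g\in\Hol^\theta(\UU)$.
\begin{enumerate}
\item If $f$ and $g$ have the same periods, they have the same integral against every invariant measure.
\item The function $f$ has a unique equilibrium state $m_f$. The pressure is analytic on $\Hol^\theta(\UU)$, and $\DD_f\Pre(g)=\int g\,\dd m_f$. If $\int g\,\dd m_f=0$, then $\DD^2_f\Pre(g,g)\ge0$, with equality exactly when all periods of $g$ vanish.
\item Suppose that the periods of $f$ are positive and that $\frac1T\log\#\mathcal R(f,T)\to1$. Then $f$ has the same periods as a positive H\"older function, $\Pre(-f)=0$, and
\[
\lim_{T\to\infty}\frac1{\#\mathcal R(f,T)}\sum_{[\gamma]\in\mathcal R(f,T)}\frac{\ell_g(\gamma)}{\ell_f(\gamma)}=\frac{\int g\,\dd m_{-f}}{\int f\,\dd m_{-f}}.
\]
\end{enumerate}
\end{theorem}

\subsection{Hitchin representations and their limit curves}\label{hitchinreps}

Hitchin representations lift to $\mathsf{SL}(d,\R)$, and we always work with lifts. These can be chosen analytically over small open subsets of $\Hd$. We write $\gamma_+$ and $\gamma_-$ for the attracting and repelling fixed points of $\gamma\neq1$. The pairs $(\gamma_+,\gamma_-)$ are dense in $\GS$.

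\begin{theorem}[Labourie \cite{labourie}]\label{frenet}
A Hitchin representation $\rho$ admits an equivariant H\"older map $x\mapsto(\xi^{(1)}(x)\subset\dots\subset\xi^{(d)}(x))$ from $\bG$ to the space of complete flags of $\R^d$, with the following properties. Set $\xi=\xi^{(1)}$ and $\xi^*=(\xi^{(d-1)})^\perp$.
\begin{enumerate}
\item The flags at two distinct points are transverse.
\item For $\gamma\ne1$, the line $\xi^{(i)}(\gamma_+)\cap\xi^{(d-i+1)}(\gamma_-)$ is the eigenline of $\rho(\gamma)$ whose eigenvalue has modulus $\lambda_i(\rho(\gamma))$.
\item The maps $\xi$ and $\xi^*$ are homeomorphisms onto $C^1$ curves. Their tangent lines at $x$ are the projectivizations of $\xi^{(2)}(x)$ and $\xi^{(d-2)}(x)^\perp$.
\item The values of $\xi$ at any $d$ distinct points span $\R^d$, and those of $\xi^*$ span $(\R^d)^*$.
\end{enumerate}
\end{theorem}

The statements about $\xi^*$ are the statements about $\xi$ for the contragredient representation, which is also Hitchin.

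A basis $e_1,\dots,e_d$ is \emph{adapted} to $(x,y)\in\GS$ if $e_i$ spans $\xi^{(i)}(x)\cap\xi^{(d-i+1)}(y)$ for each $i$. If $g\in\End(\R^d)$ has entries $g_{ij}$ in such a basis, we set
\[
A(g)=g_{11},\qquad B(g)=g_{11}g_{22}-g_{12}g_{21},\qquad R(g)=B(g)/A(g)^2 .
\]
These quantities, and the diagonal entries of $g$, do not change when the $e_i$ are rescaled. They depend continuously on $(x,y)$.

We also need two results about length functions. The first is \cite[Prop.~6.2]{BCLS}, applied to Hitchin representations and to their exterior squares, which are projective Anosov when $d\ge3$, see \cite{labourie,GW}. For $d=2$ one takes $b_\eta=0$. The second is \cite[Thm.~B]{PS}.

\begin{theorem}\label{lengths}
Let $\rho\in\Hd$.
\begin{enumerate}
\item There are a neighborhood $V$ of $\rho$, an exponent $\theta>0$ and analytic maps $\eta\mapsto a_\eta$ and $\eta\mapsto b_\eta$ from $V$ to $\Hol^\theta(\UU)$, such that $a_\eta$ has periods $\log\lambda_1(\eta(\gamma))$ and $b_\eta$ has periods $\log\lambda_1(\Lambda^2\eta(\gamma))$.
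\item The number of conjugacy classes with $\LL^\gamma(\rho)\le T$ has exponential growth rate~$1$.
\end{enumerate}
\end{theorem}

The function $2a_\eta-b_\eta$ has periods $\LL^\gamma(\eta)$. By Theorem \ref{formalism}(1), any H\"older function with these periods, positive or not, may serve as $f_\eta$ in the definition of $\II$. Thus $f_\eta$ can be chosen locally to depend analytically on $\eta$. By Theorems \ref{lengths}(2) and \ref{formalism}(3),
\begin{equation}\label{zero}
\Pre(-f_\eta)=0\qquad\text{and}\qquad\int f_\eta\,\dd m>0
\end{equation}
for every $\eta\in\Hd$ and every invariant probability measure $m$.

\section{The density of the Liouville current}

In Section \ref{mixed} we prove the identity on which the paper rests. In Section \ref{equilibrium} we use it to recognize the Liouville current as an equilibrium state. We fix $\rho\in\Hd$ throughout.

\subsection{A mixed derivative}\label{mixed}

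Take two disjoint closed arcs in $\bG$. By Theorem \ref{frenet}(3), they have parametrizations $x(s)$ and $y(r)$ for which there are $C^1$ paths $u(s)\in\xi(x(s))$ and $\varphi(r)\in\xi^*(y(r))$ with
\[
\operatorname{span}(u,u')=\xi^{(2)}(x(s)),\qquad \operatorname{span}(\varphi,\varphi')=\xi^{(d-2)}(y(r))^\perp .
\]
By transversality, the function $\varphi(u)$ of $(s,r)$ has no zeros. So we may define a continuous function
\[
\kappa(s,r)=\partial_s\partial_r\log|\varphi(u)|.
\]

\begin{lemma}\label{density}
The function $\kappa$ has no zeros. If $g\in\End(\R^d)$, then wherever $\varphi(gu)\ne0$ we have
\[
\partial_s\partial_r\log|\varphi(gu)|=\kappa\,R(g),
\]
where $R(g)$ is computed in a basis adapted to $(x(s),y(r))$.
\end{lemma}

\begin{proof}
Differentiation gives
\[
\partial_s\partial_r\log|\varphi(gu)|=\frac1{\varphi(gu)^2}\det\begin{pmatrix}\varphi(gu)&\varphi(gu')\\ \varphi'(gu)&\varphi'(gu')\end{pmatrix}.
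\]
Fix $(s,r)$, and choose an adapted basis $(e_i)$, with dual basis $(e^i)$, such that $u=e_1$. Then
\[
u'\in c\,e_2+\R e_1,\qquad\varphi=a\,e^1,\qquad\varphi'\in c'e^2+\R e^1,
\]
with $a$, $c$ and $c'$ non-zero. After one row operation and one column operation, the determinant is $acc'B(g)$. Since $\varphi(gu)=aA(g)$, the mixed derivative is $(cc'/a)R(g)$. The case $g=\Id$ shows that $\kappa=cc'/a\ne0$.
\end{proof}

Integrating $\kappa$ over a rectangle and comparing with \eqref{current}, we obtain
\begin{equation}\label{omega}
\omega_\rho=\tfrac12|\kappa|\,\dd s\,\dd r .
\end{equation}

\subsection{The Liouville current as an equilibrium state}\label{equilibrium}

The next statement is obtained in \cite{roots} from the Sinai--Ruelle--Bowen theorem. The usual entropy estimate for an absolutely continuous measure gives it directly.

\begin{proposition}\label{state}
The probability measure $m_\rho$ on $\UU$ proportional to $\omega_\rho\otimes\dd t$ is the equilibrium state of $-f_\rho$.
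\end{proposition}

\begin{proof}
By \eqref{zero}, it suffices to show that $h(m_\rho)\ge\int f_\rho\,\dd m_\rho$.

We begin with a convenient choice of $f_\rho$. Let $\nu$ be the measure on $\bG$ given by arc length on the curve $\xi$, for a round metric on $\mathbb P(\R^d)$. Let $j_\gamma(x)$ be the Jacobian of $\gamma$ at $x$ with respect to $\nu$. It is the factor by which $\rho(\gamma)$ stretches the tangent line $\Hom(\xi^{(1)}(x),\xi^{(2)}(x)/\xi^{(1)}(x))$. Hence $j_\gamma$ is H\"older, and $-\log j_\gamma(\gamma_+)=\LL^\gamma(\rho)$.

Let $\widetilde\UU$ be the unit tangent bundle of the universal cover of $S$, and let $w_+$ be the forward endpoint of $w\in\widetilde\UU$. Choose a smooth, compactly supported function $\chi\ge0$ on $\widetilde\UU$ which is positive somewhere on each $\Gamma$-orbit, and set
\[
\psi(w)=\log\sum_{\gamma\in\Gamma}\chi(\gamma w)\,j_\gamma(w_+).
\]
The chain rule gives $\psi(\gamma w)=\psi(w)-\log j_\gamma(w_+)$. So the derivative of $\psi$ along the flow descends to a H\"older function on $\UU$ with periods $\LL^\gamma(\rho)$. We take this function as $f_\rho$.

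Let $\mathcal Q$ be a finite Borel partition of $\UU$ into sets of diameter less than $\varepsilon$, and let $E$ be an atom of $\mathcal Q_n=\bigvee_{i=0}^n\phi_{-i}\mathcal Q$. If $\varepsilon$ is small, then $\phi_1$ maps each subset of $\widetilde\UU$ of diameter less than $\varepsilon$ to a set which projects isometrically to $\UU$. Hence $E$ has a lift $\widetilde E$ such that all the sets $\phi_i\widetilde E$, for $0\le i\le n$, have diameter less than $\varepsilon$. We can therefore choose $\widetilde E$ and $\gamma\in\Gamma$ so that $\widetilde E$ and $\gamma\phi_n\widetilde E$ lie in a compact set $K$ which is independent of $n$ and $E$. For $w\in\widetilde E$,
\[
F_n(w):=\int_0^nf_\rho(\phi_tw)\,\dd t=\psi(\phi_nw)-\psi(w)\le\log j_\gamma(w_+)+2\max_K|\psi| .
\]
By \eqref{omega}, the image of $(\omega_\rho\otimes\dd t)|_K$ under $w\mapsto w_+$ has bounded density with respect to $\nu$. Since $\int j_\gamma\,\dd\nu=\nu(\bG)$, it follows that
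\[
\int_Ee^{F_n}\,\dd m_\rho\le C,
\]
with $C$ independent of $n$ and $E$. Jensen's inequality now gives $\int_EF_n\,\dd m_\rho\le m_\rho(E)\log(C/m_\rho(E))$ whenever $m_\rho(E)>0$. Summing over $E$, we get
\[
n\int f_\rho\,\dd m_\rho\le\log C-\sum_{E\in\mathcal Q_n}m_\rho(E)\log m_\rho(E).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{The pressure form of the first simple root}

This section proves all of Theorem \ref{main} except definiteness, and identifies the null vectors.

\begin{proposition}\label{form}
Each $\rho\in\Hd$ is a critical point of $\II(\rho,\cdot)$. The form $\PP$ is analytic, positive semi-definite and invariant under the mapping class group, and on the Fuchsian locus it is a constant multiple of the Weil--Petersson metric. A vector $v\in\TT_\rho\Hd$ satisfies $\PP(v,v)=0$ if and only if $\DD_\rho\LL^\gamma(v)=0$ for all $\gamma\ne1$.
\end{proposition}

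\begin{proof}
Choose $f_\eta$ analytically on a neighborhood $V$ of a given point. By Proposition \ref{state} and Theorem \ref{formalism}(2),
\[
\II(\rho,\eta)=\frac{\int f_\eta\,\dd m_\rho}{\int f_\rho\,\dd m_\rho}=\frac{\DD_{-f_\rho}\Pre(f_\eta)}{\DD_{-f_\rho}\Pre(f_\rho)}
\]
is analytic on $V\times V$. Let $\rho_t$ be a smooth path through $\rho=\rho_0$ with velocity $v$, and let $\dot f$ and $\ddot f$ be the derivatives of $f_{\rho_t}$ at $t=0$. Differentiating $\Pre(-f_{\rho_t})=0$ once and then twice gives
\[
\int\dot f\,\dd m_\rho=0\qquad\text{and}\qquad\int\ddot f\,\dd m_\rho=\DD^2_{-f_\rho}\Pre(\dot f,\dot f).
\]
The first equation says that $\rho$ is a critical point. So $\PP$ is well defined and analytic, and the second equation says that
\[
\PP(v,v)=\frac{\DD^2_{-f_\rho}\Pre(\dot f,\dot f)}{\int f_\rho\,\dd m_\rho}.
\]
By Theorem \ref{formalism}(2), this is non-negative, and it is zero exactly when the periods $\ell_{\dot f}(\gamma)=\DD_\rho\LL^\gamma(v)$ all vanish.

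Next, Theorem \ref{formalism}(3) and Proposition \ref{state} give
\[
\II(\rho,\eta)=\lim_{T\to\infty}\frac1{\#\mathcal R(f_\rho,T)}\sum_{[\gamma]\in\mathcal R(f_\rho,T)}\frac{\LL^\gamma(\eta)}{\LL^\gamma(\rho)} .
\]
An automorphism of $\Gamma$ permutes the conjugacy classes, so $\II$ and $\PP$ are invariant under the mapping class group. On the Fuchsian locus $\LL^\gamma$ is the hyperbolic length of $\gamma$, so $\II(\rho,\eta)$ is Thurston's length, in the metric $\eta$, of a random geodesic of $\rho$. Wolpert \cite{wolpert} proved that the Hessian of this function of $\eta$ at $\rho$ is a constant positive multiple of the Weil--Petersson metric; see also \cite{bonahon,mcmullen}.
\end{proof}

\section{The Liouville pressure form is definite}\label{definite}

We first note that the main theorem has been reduced to Theorem \ref{cotangent}.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{form}, a null vector of $\PP$ is annihilated by every $\DD_\rho\LL^\gamma$, so it is zero by Theorem \ref{cotangent}. Proposition \ref{form} contains the other assertions.
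\end{proof}

We now prove Theorem \ref{cotangent}. Let $v\in\TT_\rho\Hd$ satisfy
\begin{equation}\label{stationary}
\DD_\rho\LL^\gamma(v)=0\qquad\text{for all }\gamma\ne1 .
\end{equation}
We must show that $v=0$. Represent $v$ by a smooth path of homomorphisms $\rho_t:\Gamma\to\mathsf{SL}(d,\R)$ with $\rho_0=\rho$. A dot denotes the derivative at $t=0$, and adapted bases always refer to $\rho$.

For $\beta\ne1$, write the spectral decomposition $\rho_t(\beta)=\sum_i\mu_i(t)\p_i(t)$, where $|\mu_i(t)|=\lambda_i(\rho_t(\beta))$. Writing $\mu_i$ and $\p_i$ for the values at $t=0$, define
\[
X_\beta=\sum_{i=1}^d\frac{\dot\mu_i}{\mu_i}\,\p_i .
\]
This matrix is diagonal in a basis adapted to $(\beta_+,\beta_-)$. It has trace zero, since $\prod_i\mu_i(t)=1$. Hypothesis \eqref{stationary} says that its first two diagonal entries in that basis agree. We will show that they agree in every adapted basis, and that this forces $X_\beta=0$.

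\subsection{Variation of the eigenvalues}

\begin{lemma}\label{everybasis}
Assume \eqref{stationary}, and let $X=X_\beta$ for some $\beta\ne1$. Then $X_{11}=X_{22}$ in every adapted basis.
\end{lemma}

\begin{proof}
By density and continuity, it suffices to treat a basis adapted to $(\alpha_+,\alpha_-)$ for some $\alpha\ne1$. Conjugating $\rho_t$ by a smooth path starting at $\Id$, we may assume that $\rho_t(\alpha)$ is diagonal in this basis for all small $t$. This changes neither \eqref{stationary} nor $X$.

Suppose that $\gamma\alpha_+\ne\alpha_-$. Then $A(\rho(\gamma))$ and $B(\rho(\gamma))$ are non-zero, because the flags at $\gamma\alpha_+$ and $\alpha_-$ are transverse. Let $\sigma(t)$ be the first diagonal entry of $\rho_t(\alpha)$. As $n\to\infty$, the diagonal matrix $\sigma(t)^{-n}\rho_t(\alpha^n)$ converges to $\Pi=\operatorname{diag}(1,0,\dots,0)$. The convergence is $C^1$ in $t$ near $0$, since the other diagonal entries and their derivatives are $O(nq^n)$ for some $q<1$. The matrix $\Pi\rho_t(\gamma)$ has rank one and non-zero eigenvalue $A(\rho_t(\gamma))$, so the spectral radius is a smooth function near it. Therefore
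\[
\frac{\lambda_1(\rho_t(\alpha^n\gamma))}{\lambda_1(\rho_t(\alpha^n))}\longrightarrow|A(\rho_t(\gamma))|,
\]
together with the derivative at $t=0$. The same argument applies to $\Lambda^2\rho_t$, with $\lambda_1\lambda_2$ in place of $\lambda_1$ and $B$ in place of $A$. Thus
\[
\LL^{\alpha^n\gamma}(\rho_t)-\LL^{\alpha^n}(\rho_t)\longrightarrow2\log|A(\rho_t(\gamma))|-\log|B(\rho_t(\gamma))|,
\]
together with the derivative at $t=0$. By \eqref{stationary}, this derivative is zero. Clearing denominators, we get
\begin{equation}\label{Q}
Q(\rho(\gamma),\dot\rho(\gamma))=0,\qquad\text{where}\quad Q(g,Y)=2B(g)\,\DD_gA(Y)-A(g)\,\DD_gB(Y).
\end{equation}
Note that $Q$ is polynomial in $g$ and linear in $Y$.

Now take $\gamma=\beta^k$. The equality $\beta^k\alpha_+=\alpha_-$ holds for at most one $k$, since otherwise $\beta$ would fix $\alpha_+$. For $k\ge0$, put $g_k=\sum_i\mu_i^k\p_i$ and $Y_k=\sum_i\mu_i^k\dot\p_i$. Then $\rho(\beta^k)=g_k$ and $\dot\rho(\beta^k)=Y_k+kXg_k$. So \eqref{Q} reads
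\[
Q(g_k,Y_k)+k\,Q(g_k,Xg_k)=0\qquad\text{for all large }k.
\]
Both $Q(g_k,Y_k)$ and $Q(g_k,Xg_k)$ are finite linear combinations of sequences $w^k$ with $w\ne0$. As $w$ ranges over the non-zero reals, the sequences $w^k$ and $kw^k$ are linearly independent on any range $k\ge k_0$, because each pair is a Jordan chain of the shift with eigenvalue $w$. Hence every coefficient of $Q(g_k,Xg_k)$ is zero, and this expression vanishes for \emph{all} $k\ge0$. At $k=0$ we obtain
\[
0=Q(\Id,X)=2X_{11}-(X_{11}+X_{22})=X_{11}-X_{22}.\qedhere
\]
\end{proof}

\subsection{A criterion for a matrix to be scalar}

\begin{lemma}\label{scalar}
Let $X\in\End(\R^d)$ be diagonal in a basis adapted to some $(x_0,y_0)\in\GS$. If $X_{11}=X_{22}$ in every adapted basis, then $X$ is scalar.
\end{lemma}

\begin{proof}
Choose $u(s)$ and $\varphi(r)$ as in Section \ref{mixed}, with $x(0)=x_0$ and $y(0)=y_0$. Then $u(0)$ and $\varphi(0)$ are right and left eigenvectors of $X$ with the same eigenvalue. After subtracting a scalar from $X$, we may assume that $Xu(0)=0$ and $\varphi(0)\circ X=0$. The function
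\[
h(s,r)=\frac{\varphi(r)(Xu(s))}{\varphi(r)(u(s))}
\]
then vanishes on the axes $s=0$ and $r=0$.

Apply Lemma \ref{density} to $g=\Id+\varepsilon X$. As $\varphi(gu)=\varphi(u)(1+\varepsilon h)$, it gives
\[
\kappa+\partial_s\partial_r\log|1+\varepsilon h|=\kappa\,R(\Id+\varepsilon X)=\kappa\,\big(1+\varepsilon(X_{22}-X_{11})+O(\varepsilon^2)\big).
\]
Comparing the terms of order $\varepsilon$, we find
\[
\partial_s\partial_rh=\kappa\,(X_{22}-X_{11})=0 .
\]
Hence $h(s,r)=h(s,0)+h(0,r)-h(0,0)=0$. By Theorem \ref{frenet}(4), the vectors $u(s)$ span $\R^d$ and the forms $\varphi(r)$ span its dual. So $X=0$.
\end{proof}

\subsection{Proof of Theorem \ref{cotangent}}

By Lemmas \ref{everybasis} and \ref{scalar}, each $X_\beta$ is scalar. Having trace zero, it vanishes. So every eigenvalue of $\rho_t(\beta)$ is stationary, and
\begin{equation}\label{traces}
\Tr\dot\rho(\beta)=0\qquad\text{for all }\beta\in\Gamma .
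\end{equation}
It is standard that this implies $v=0$, and we include the argument.

The linear span of $\rho(\Gamma)$ contains the projection onto $\xi(\alpha_+)$ along $\ker\xi^*(\alpha_-)$ for each $\alpha\ne1$, as this is a limit of multiples of $\rho(\alpha^n)$. By density, it contains $u\otimes\varphi$ whenever $u\in\xi(x)$, $\varphi\in\xi^*(y)$ and $x\ne y$. By Theorem \ref{frenet}(4), it is all of $\End(\R^d)$.

Suppose that a finite sum $Z_t=\sum_\gamma c_\gamma\rho_t(\gamma)$ vanishes at $t=0$. For every $\beta\in\Gamma$, equation \eqref{traces} gives
\[
\Tr(\dot Z\rho(\beta))=\frac{\dd}{\dd t}\Big|_{t=0}\Tr(Z_t\,\rho_t(\beta))=\sum_\gamma c_\gamma\Tr\dot\rho(\gamma\beta)=0,
\]
so $\dot Z=0$. Therefore $\rho(\gamma)\mapsto\dot\rho(\gamma)$ extends to a linear map of $\End(\R^d)$, which is a derivation by the Leibniz rule. Every derivation of a matrix algebra is inner, so there is a matrix $W$ with $\dot\rho(\gamma)=[W,\rho(\gamma)]$ for all $\gamma$. The path $\rho_t$ is thus tangent to the conjugacy class of $\rho$, and $v=0$. \qed

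\medskip\noindent
{\bf Remark.} For another simple root $\alpha_k$, the curves $\xi$ and $\xi^*$ are replaced by curves in $\Lambda^k\R^d$ and its dual. These need not span, so the last step of Lemma \ref{scalar} is not available. This happens for $\alpha_n$ at representations into $\mathsf{PSp}(2n,\R)$ with $n\ge2$, where the pressure form is in fact degenerate \cite[Prop.~8.1]{roots}.

\begin{thebibliography}{99}

\bibitem{benoist} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. \textbf{26} (2000), 33--48.

\bibitem{bonahon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{bowen} R.~Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972), 1--30.

\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975), 181--202.

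\bibitem{BCKM} H.~Bray, R.~Canary, L.-Y.~Kao and G.~Martone, \emph{Pressure metrics for cusped Hitchin components}, arXiv:2111.07493.

\bibitem{BCL} M.~Bridgeman, R.~Canary and F.~Labourie, \emph{Simple length rigidity for Hitchin representations}, Adv. Math. \textbf{360} (2020); arXiv:1703.07336.

\bibitem{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. \textbf{25} (2015), 1089--1179.

\bibitem{roots} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{Simple root flows for Hitchin representations}, Geom. Dedicata \textbf{192} (2018), 57--86. Numbering follows arXiv:1708.01675.

\bibitem{GM} W.~Goldman and G.~Margulis, \emph{Flat Lorentz 3-manifolds and cocompact Fuchsian groups}, Contemp. Math. \textbf{262} (2000), 135--145.

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

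\bibitem{hitchin} N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem{labourie} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{labourie-cross} F.~Labourie, \emph{Cross ratios, surface groups, $\mathrm{PSL}(n,\R)$ and diffeomorphisms of the circle}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{106} (2007), 139--213.

\bibitem{livsic} A.~N.~Liv\v sic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. \textbf{6} (1972), 1278--1301.

\bibitem{mcmullen} C.~McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. \textbf{173} (2008), 365--425.

\bibitem{PP} W.~Parry and M.~Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem{PS} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017), 885--925.

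\bibitem{ruelle} D.~Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem{infinitesimal} A.~Sambarino, \emph{Asymptotic properties of infinitesimal characters and applications}, arXiv:2406.06250.

\bibitem{wolpert} S.~Wolpert, \emph{Thurston's Riemannian metric for Teichm\"uller space}, J. Differential Geom. \textbf{23} (1986), 143--174.

\end{thebibliography}

\end{document}
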